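\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remarks}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Hrm}{\mathrm{H}}
\newcommand{\Rrm}{\mathrm{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\del}{\partial}

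\title{A short proof of the Mayer--Vietoris sequence\\ for complexes of tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen Manh Linh attached a nine-term Mayer--Vietoris sequence to any two-term complex of tori over the limit of a factorization inverse system of fields, assuming only patching for finite-dimensional vector spaces. We give a short proof of this theorem, functoriality included. The sequence is obtained from one short exact sequence of complexes of Galois modules, by means of Hilbert's Theorem 90 and Wedderburn's theorem. No torsor is patched and no resolution of the complex is chosen. Independently, we give a short proof of the six-term sequence for crossed modules.
\end{abstract}

{\em Keywords.} Galois cohomology, patching, algebraic tori, Brauer group, crossed modules.

{\em 2020 Mathematics subject classifications (MSC).} 11E72, 12G05.

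\tableofcontents

\section{Introduction}

\subsection{Patching}

Patching builds algebraic objects over a field from compatible objects over finitely many overfields. It first served to realize finite groups as Galois groups. In the form given to it by Harbater and Hartmann \cite{HH10}, it has become a standard source of local--global principles over semiglobal fields, {\em i.e.}, function fields of curves over complete discretely valued fields.

We work in the abstract framework of \cite[\S 2]{HHK15}. Let $\Gamma=(\Vscr,\Escr)$ be a finite, nonempty, connected, oriented graph without loops, possibly with multiple edges. Write $l(k)$ and $r(k)$ for the two ends of an edge $k$. A {\em factorization inverse system} $\Fcal$ on $\Gamma$ consists of fields $F_i$ ($i\in\Vscr$) and $F_k$ ($k\in\Escr$), with inclusions $F_{l(k)}\hookrightarrow F_k\hookleftarrow F_{r(k)}$. Put
\[
A:=\prod_{i\in\Vscr}F_i,\qquad B:=\prod_{k\in\Escr}F_k .
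\]
The inclusions define two ring homomorphisms $l,r:A\to B$, and the inverse limit of $\Fcal$ is the field
\begin{equation}\label{eq:Equalizer}
F=\{a\in A: l(a)=r(a)\}.
\end{equation}
One says that {\em patching for finite-dimensional vector spaces holds over $\Fcal$} if every family of finite-dimensional $F_i$-vector spaces, glued by isomorphisms over the $F_k$, is induced by an $F$-vector space, unique up to isomorphism. After choosing bases, this becomes the following factorization property \cite[Proposition 2.2]{HHK15}:
\begin{equation}\label{eq:P}
\text{for all $n\ge1$, every element of $\GL_n(B)$ equals $r(u)^{-1}l(u)$ for some $u\in\GL_n(A)$.}\tag{P}
\end{equation}

Under \eqref{eq:P}, Harbater, Hartmann and Krashen obtained a six-term Mayer--Vietoris sequence for any linear algebraic group \cite[Theorem 2.4]{HHK15}. For commutative groups they continued it to all degrees, under a further hypothesis called {\em global domination} \cite[Definition 2.3.3, Theorem 2.5.1]{HHK14}. Haase \cite{Haase} studied analogues for bitorsors and gerbes.

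Nguyen Manh Linh then proved that \eqref{eq:P} alone gives a nine-term sequence for any two-term complex of tori \cite[Theorem 3.2.1]{Linh}. In that proof, the first six terms come from patching bitorsors under a crossed module. Next, $\Hrm^2$ of a quasitrivial torus is treated with the help of the homogeneous spaces of Demarche and Lucchini Arteche \cite{DLA}. The last three terms and the second connecting map are then obtained by d\'evissage, and functoriality is established using coflasque resolutions.

\subsection{Organization of the manuscript}

Section \ref{sec:MV} contains a direct proof of the nine-term sequence (Theorem \ref{thm:Nine}). Let $\bar A$ and $\bar B$ be the base changes of $A$ and $B$ to a separable closure $\bar F$ of $F$. We deduce two facts from \eqref{eq:P}: the difference map $\bar A^\times\to\bar B^\times$ is surjective, and the difference map $\Br(\bar A)\to\Br(\bar B)$ is injective (Proposition \ref{prop:Gm}). The first gives a long exact sequence whose first seven terms are the desired ones and whose next two terms are subgroups of the desired ones. The second shows that enlarging these two subgroups preserves exactness. Besides \eqref{eq:P}, we use only Hilbert's Theorem 90, basic facts on central simple algebras \cite[Chapter 2]{GS}, and the formalism of direct images \cite[Chapters II and III]{Milne}.

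Several ingredients are borrowed. The short exact sequence \eqref{eq:Units}, and the plan of comparing its cohomology with that of the fields $F_i$ and $F_k$, come from \cite[\S\S 2.2, 2.3]{HHK14}. Patching Brauer classes through algebras of equal degree goes back to \cite[Theorem 7.2]{HH10}; see also \cite[Theorem 3.3.1]{Krashen}. Patching over a finite extension of $F$ appears in \cite[\S 2.1]{Haase} and in \cite[\S 3.1]{Linh}, where a patched class is also killed by a finite extension. What we add is the observation that, in the relevant degrees, the method of \cite{HHK14} works without global domination. That hypothesis makes $\Br(\bar A)$ and $\Br(\bar B)$ vanish, whereas one only needs the map between them to be injective, and this is automatic.

Section \ref{sec:Crossed} is not needed for the nine-term sequence. There we reprove the six-term sequence for crossed modules \cite[Theorem 2.2.1]{Linh}, by adapting the use of the quotient $\GL_n/G$ in the proof of \cite[Theorem 2.3]{HHK15}. For a general treatment of patching for algebraic stacks, see \cite{HKL}.

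\subsection{Notations and conventions}

The system $\Fcal$ is fixed, and \eqref{eq:P} is assumed throughout. The characteristic of $F$ is arbitrary.

{\bf Fields and algebras.} We put $\Gal_F:=\Gal(\bar F/F)$. The letter $E$ always denotes a finite subextension of $\bar F/F$. If $R$ is a finite product of overfields of $F$, then so is $R_E:=R\otimes_FE$. We put $\bar R:=R\otimes_F\bar F=\varinjlim_E R_E$, with $\Gal_F$ acting on the second factor. The base changes of $l$ and $r$ are again written $l$ and $r$. Tensoring \eqref{eq:Equalizer} with $\bar F$ gives
\begin{equation}\label{eq:EqualizerBar}
\bar F=\{a\in\bar A: l(a)=r(a)\}.
\end{equation}

{\bf Cohomology.} Two-term complexes lie in degrees $-1$ and $0$. For $R$ as above, $\Hbb^n(R,-)$ is \'etale hypercohomology, that is, the product of the Galois hypercohomology groups of the factors of $R$. Thus
\[
\Hbb^n(A,-)=\prod_{i\in\Vscr}\Hbb^n(F_i,-),\qquad \Hbb^n(B,-)=\prod_{k\in\Escr}\Hbb^n(F_k,-).
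\]
We set $\Hbb^n(\bar R,-):=\varinjlim_E\Hbb^n(R_E,-)$ and $\Br(-):=\Hrm^2(-,\Gm)$.

{\bf Difference maps.} For a group-valued functor $\Phi$, we write $d:\Phi(A)\to\Phi(B)$ for the map $x\mapsto r(x)^{-1}l(x)$, and likewise for $\bar A$ and $\bar B$. In additive notation, $d((x_i)_i)=(x_{l(k)}|_{F_k}-x_{r(k)}|_{F_k})_k$.

\section{The Mayer--Vietoris sequence}\label{sec:MV}

\subsection{The case of the multiplicative group}

We begin by making the solution of a patching problem explicit. For an $A$-module $M$, write $l^*M:=M\otimes_{A,l}B$ and $r^*M:=M\otimes_{A,r}B$.

\begin{lemm}\label{lemm:Patch}
Let $M$ be a free $A$-module of finite rank, let $\mu:l^*M\to r^*M$ be a $B$-linear isomorphism, and put $M_0:=\{m\in M:\mu(m\otimes1)=m\otimes1\}$. Then the natural map $M_0\otimes_FA\to M$ is bijective.
\end{lemm}

\begin{proof}
We may take $M=A^n$. By \eqref{eq:P}, $\mu=r(u)^{-1}l(u)$ with $u\in\GL_n(A)$. The condition $m\in M_0$ then reads $l(um)=r(um)$, so $M_0=u^{-1}F^n$ by \eqref{eq:Equalizer}.
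\end{proof}

\begin{prop}\label{prop:Gm}
\begin{enumerate}
\item[(i)] The following sequence of discrete $\Gal_F$-modules is exact:
\begin{equation}\label{eq:Units}
1\to\bar F^\times\to\bar A^\times\xrightarrow{d}\bar B^\times\to1 .
\end{equation}
\item[(ii)] The homomorphism $d:\Br(\bar A)\to\Br(\bar B)$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{eq:EqualizerBar}, only the surjectivity of $d$ needs proof. Let $b\in\bar B^\times$, and choose $E$ with $b\in B_E^\times$. Apply Lemma \ref{lemm:Patch} to $M=A_E$, taking for $\mu$ the multiplication by $b^{-1}$ on $l^*M=r^*M=B_E$. Then
\[
M_0=\{a\in A_E: l(a)=b\,r(a)\}
\]
is an $E$-vector space whose dimension over $F$ is $[E:F]$. Hence $M_0=Ea$ for some $a$. Since $M_0$ spans $A_E$ over $A$, we have $aA_E=A_E$. So $a$ is a unit, and $d(a)=b$.

(ii) An element $\alpha$ of the kernel comes, for $E$ large enough, from a class $\beta\in\Br(A_E)$ with $l(\beta)=r(\beta)$ in $\Br(B_E)$. Represent $\beta$ by a product $D$ of central simple algebras, one over each of the finitely many factors of $A_E$. Passing to matrix algebras, we may assume that they all have the same degree. Then $D$ is free of finite rank over $A_E$, hence over $A$.

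Over each factor of $B_E$, the algebras $l^*D$ and $r^*D$ have the same degree and the same Brauer class. By Wedderburn's theorem, there is an isomorphism of $B_E$-algebras $\mu:l^*D\to r^*D$. The subspace $D_0\subseteq D$ of Lemma \ref{lemm:Patch} is then an $E$-subalgebra, and
\[
D_0\otimes_EA_E=D_0\otimes_FA\xrightarrow{\ \cong\ }D
\]
is an isomorphism of $A_E$-algebras. The $E$-algebra $D_0$ is central simple, because it becomes so over any factor of $A_E$. Thus $\beta$ comes from $\Br(E)$, and $\alpha$ comes from $\Br(\bar F)=0$.
\end{proof}

\subsection{The nine-term exact sequence}

Let $\Tscr=[T_1\xrightarrow{\del}T_2]$ be a complex of $F$-tori and $R$ a finite product of overfields of $F$. Then $\Tscr(\bar R):=[T_1(\bar R)\to T_2(\bar R)]$ is a complex of discrete $\Gal_F$-modules, and we put
\[
\Hbb^n(\bar R/R,\Tscr):=\Hbb^n(\Gal_F,\Tscr(\bar R)).
\]
The next lemma is a form of the inflation--restriction sequence. It does not involve patching.

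\begin{lemm}\label{lemm:Inflation}
There are inflation maps $\Hbb^n(\bar R/R,\Tscr)\to\Hbb^n(R,\Tscr)$, equal to the identity when $R=F$. They are bijective for $n\le0$, and for $n=1$ there is an exact sequence
\[
0\to\Hbb^1(\bar R/R,\Tscr)\to\Hbb^1(R,\Tscr)\to\Hrm^2(\bar R,T_1).
\]
All these maps are natural in $R$ and in $\Tscr$.
\end{lemm}

\begin{proof}
Let $\pi:\Spec R\to\Spec F$ be the structure morphism, and identify \'etale sheaves on $\Spec F$ with discrete $\Gal_F$-modules. The complex $K:=\Rrm\pi_*\Tscr_R$ has cohomology modules $\Hbb^q(\bar R,\Tscr)$, and $\Hbb^n(\Gal_F,K)=\Hbb^n(R,\Tscr)$. Inflation is induced by the canonical morphism $\Tscr(\bar R)=\pi_*\Tscr_R\to K$, which is natural in $R$ and $\Tscr$.

If $E$ splits $T_j$, then $\Hrm^1(R_E,T_j)=0$ by Hilbert's Theorem 90. Hence $\Hrm^1(\bar R,T_j)=0$ for $j=1,2$, and the triangle $T_1\to T_2\to\Tscr\to T_1[1]$ gives exact sequences
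\begin{gather*}
0\to\Hbb^{-1}(\bar R,\Tscr)\to T_1(\bar R)\to T_2(\bar R)\to\Hbb^0(\bar R,\Tscr)\to0,\\
0\to\Hbb^1(\bar R,\Tscr)\to\Hrm^2(\bar R,T_1).
\end{gather*}
By the first, $\Tscr(\bar R)\to K$ identifies $\Tscr(\bar R)$ with $\tau_{\le0}K$. We get a distinguished triangle
\[
\Tscr(\bar R)\to K\to\tau_{\ge1}K\to\Tscr(\bar R)[1].
\]
The group $\Hbb^n(\Gal_F,\tau_{\ge1}K)$ vanishes for $n\le0$. For $n=1$ it equals $\Hbb^1(\bar R,\Tscr)^{\Gal_F}$, which embeds in $\Hrm^2(\bar R,T_1)$ by the second sequence. The long exact sequence of this triangle gives the lemma.
\end{proof}

\begin{thm}[{\cite[Theorem 3.2.1]{Linh}}]\label{thm:Nine}
Assume that patching for finite-dimensional vector spaces holds over $\Fcal$. For every complex of $F$-tori $\Tscr=[T_1\xrightarrow{\del}T_2]$, there is an exact sequence of abelian groups, functorial in $\Tscr$,
\begin{equation}\label{eq:Nine}
\xymatrix{
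0\ar[r]&\Hbb^{-1}(F,\Tscr)\ar[r]&\prod_{i\in\Vscr}\Hbb^{-1}(F_i,\Tscr)\ar[r]^-{d}&\prod_{k\in\Escr}\Hbb^{-1}(F_k,\Tscr)\ar[lld]_{\delta}\\
&\Hbb^{0}(F,\Tscr)\ar[r]&\prod_{i\in\Vscr}\Hbb^{0}(F_i,\Tscr)\ar[r]^-{d}&\prod_{k\in\Escr}\Hbb^{0}(F_k,\Tscr)\ar[lld]_{\delta}\\
&\Hbb^{1}(F,\Tscr)\ar[r]&\prod_{i\in\Vscr}\Hbb^{1}(F_i,\Tscr)\ar[r]^-{d}&\prod_{k\in\Escr}\Hbb^{1}(F_k,\Tscr),
}
\end{equation}
in which the maps out of the groups $\Hbb^n(F,\Tscr)$ are the restrictions.
\end{thm}

\begin{proof}
Let $Y=[Y_1\to Y_2]$ be the complex of cocharacter lattices of $\Tscr$, so that $\Tscr(\bar R)=Y\otimes_{\mathbb Z}\bar R^\times$ as complexes of $\Gal_F$-modules. Since the $Y_j$ are free over $\mathbb Z$, tensoring \eqref{eq:Units} with $Y$ gives a short exact sequence of complexes
\begin{equation}\label{eq:Short}
0\to\Tscr(\bar F)\to\Tscr(\bar A)\xrightarrow{d}\Tscr(\bar B)\to0 .
\end{equation}
Take its hypercohomology sequence. By Lemma \ref{lemm:Inflation}, it begins with the first two rows of \eqref{eq:Nine} and continues as
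\begin{equation}\label{eq:Tail}
\Hbb^0(B,\Tscr)\xrightarrow{\delta}\Hbb^1(F,\Tscr)\to\Hbb^1(\bar A/A,\Tscr)\xrightarrow{d}\Hbb^1(\bar B/B,\Tscr).
\end{equation}
The same lemma gives a commutative diagram with exact rows
\[
\xymatrix{
0\ar[r]&\Hbb^1(\bar A/A,\Tscr)\ar[r]\ar[d]^{d}&\Hbb^1(A,\Tscr)\ar[r]\ar[d]^{d}&\Hrm^2(\bar A,T_1)\ar[d]^{d}\\
0\ar[r]&\Hbb^1(\bar B/B,\Tscr)\ar[r]&\Hbb^1(B,\Tscr)\ar[r]&\Hrm^2(\bar B,T_1).
}
\]
As $T_1$ splits over $\bar F$, the right vertical arrow is a direct sum of copies of $d:\Br(\bar A)\to\Br(\bar B)$. It is therefore injective, by Proposition \ref{prop:Gm}(ii). Hence inflation maps the kernel of the left vertical arrow isomorphically onto the kernel of the middle one. So \eqref{eq:Tail} stays exact when its last two terms are replaced by $\Hbb^1(A,\Tscr)$ and $\Hbb^1(B,\Tscr)$, and this gives \eqref{eq:Nine}. The sequence is functorial because \eqref{eq:Short} and inflation are.
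\end{proof}

\begin{remk}
\begin{enumerate}
\item Functoriality also holds for morphisms of complexes of lattices in the derived category, as in \cite[\S 3.2]{Linh}. Indeed, the triangle defined by \eqref{eq:Short} is the derived tensor product of $Y$ with the fixed triangle defined by \eqref{eq:Units}, and inflation is induced by the canonical morphism $Y\otimes\pi_*\Gm\to\Rrm\pi_*(\pi^*Y\otimes\Gm)$. Both are natural in $Y$ as an object of the derived category of discrete $\Gal_F$-modules.

\item A smooth $F$-group of multiplicative type $M$ is the kernel of a surjection of tori $T_1\to T_2$. Then $\Tscr\simeq M[1]$, and \eqref{eq:Nine} becomes the sequence for $\Hrm^0$, $\Hrm^1$ and $\Hrm^2$ of $M$ in \cite[Corollary 3.2.3]{Linh}. When $M=Q$ is a quasitrivial torus, $\Hrm^1(B,Q)=0$, so
\[
0\to\Hrm^2(F,Q)\to\Hrm^2(A,Q)\to\Hrm^2(B,Q)
\]
is exact. This statement, an input of the original proof \cite[Theorem 3.1.1]{Linh}, is here a consequence.
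\end{enumerate}
\end{remk}

\section{Crossed modules}\label{sec:Crossed}

\subsection{Galois hypercohomology and orbits}

Let $\Cscr=[G\xrightarrow{\del}H]$ be a {\em crossed module} over $F$. Thus $\del$ is a homomorphism of smooth linear algebraic groups, and $H$ acts on $G$ by automorphisms, with
\[
\del(g)\cdot g'=gg'g^{-1},\qquad \del(h\cdot g)=h\,\del(g)\,h^{-1}.
\]
The subgroup scheme $Z:=\Ker\del$ is central in $G$. Let $L$ be an overfield of $F$, with separable closure $L^\sep$. We use Borovoi's definitions, as recalled in \cite[\S 2.1]{Linh}. First, $\Hbb^{-1}(L,\Cscr):=Z(L)$. Next, a {\em $0$-cocycle} is a pair $(\alpha,h)$, where $\alpha:\Gal_L\to G(L^\sep)$ is a continuous $1$-cocycle and $h\in H(L^\sep)$ satisfies $\del(\alpha_s)\,{}^sh=h$ for all $s$. The group $\Hbb^0(L,\Cscr)$ consists of the classes of $0$-cocycles, with equivalence relation and product
\[
(\alpha,h)\sim\big((g\,\alpha_s\,{}^sg^{-1})_s,\ \del(g)h\big)\quad(g\in G(L^\sep)),\qquad
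(\alpha,h)(\beta,h')=\big(((h\cdot\beta_s)\alpha_s)_s,\ hh'\big).
\]

Choose a closed embedding $G\subseteq\GL_n$. Let $X:=(\GL_n\times H)/G$, where $G$ is embedded by $g\mapsto(g,\del(g))$, and let $x_0\in X(F)$ be the class of $(1,1)$. The group $\GL_n$ acts on $X$ on the left, and the stabilizer of $x_0$ is $Z$.

\begin{lemm}\label{lemm:Orbits}
There is a bijection $\GL_n(L)\backslash X(L)\to\Hbb^0(L,\Cscr)$, natural in $L$. It sends the point represented by $(v,h^{-1})\in(\GL_n\times H)(L^\sep)$ to the class of $((v^{-1}\,{}^sv)_s,h)$. In particular, it sends $x_0$ to the neutral element.
\end{lemm}

\begin{proof}
Since $G$ is smooth, every point of $X(L^\sep)$ is represented by a pair $(v,h^{-1})$. The point is Galois-invariant exactly when $\alpha_s:=v^{-1}\,{}^sv$ lies in $G(L^\sep)$ and ${}^sh^{-1}=h^{-1}\del(\alpha_s)$ for all $s$, that is, when $(\alpha,h)$ is a $0$-cocycle. By Hilbert's Theorem 90 for $\GL_n$, every $0$-cocycle arises from such a pair, with $v$ unique up to left multiplication by $\GL_n(L)$. Finally, multiplying the pair on the right by $(g,\del(g))^{-1}$ changes $(\alpha,h)$ exactly as in the definition of $\sim$.
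\end{proof}

\subsection{The six-term exact sequence}

\begin{thm}[{\cite[Theorem 2.2.1]{Linh}}]\label{thm:Six}
Assume that patching for finite-dimensional vector spaces holds over $\Fcal$. There is an exact sequence of pointed sets, functorial in $\Cscr$,
\[
1\to Z(F)\to Z(A)\xrightarrow{d}Z(B)\xrightarrow{\delta}\Hbb^0(F,\Cscr)\to\Hbb^0(A,\Cscr)\xrightarrow{d}\Hbb^0(B,\Cscr).
\]
Every arrow before the last one is a group homomorphism.
\end{thm}

\begin{proof}
For any $F$-scheme $S$, we have $S(F)=\{x\in S(A):l(x)=r(x)\}$. Indeed, if $l(x)=r(x)$, then all components of $x$ have the same image in $S$, because $\Gamma$ is connected. So we may take $S$ affine and apply \eqref{eq:Equalizer}. The case $S=Z$ gives exactness at $Z(F)$ and $Z(A)$. The case $S=X$ shows that, for $u\in\GL_n(A)$,
\begin{equation}\label{eq:Rational}
ux_0\in X(F)\iff d(u)\in Z(B).
\end{equation}
Given $z\in Z(B)$, use \eqref{eq:P} to write $z=d(u)$. The element $u\in\GL_n(A)$ is unique up to left multiplication by $\GL_n(F)$. By \eqref{eq:Rational} and Lemma \ref{lemm:Orbits}, we may define $\delta(z):=[ux_0]\in\Hbb^0(F,\Cscr)$.

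The class $\delta(z)$ is neutral if and only if $u$ can be chosen to fix $x_0$, that is, in $Z(A)$. This is exactness at $Z(B)$. The class of $x\in X(F)$ becomes neutral over $A$ if and only if $x=ux_0$ for some $u\in\GL_n(A)$. By \eqref{eq:Rational}, this is exactness at $\Hbb^0(F,\Cscr)$. If the class of $x\in X(A)$ is in the kernel of $d$, then $r(x)=w\,l(x)$ for some $w\in\GL_n(B)$. Writing $w=d(u)$ gives $r(ux)=l(ux)$, so $ux\in X(F)$. The converse is clear, and we have exactness at $\Hbb^0(A,\Cscr)$.

It remains to see that $\delta$ is a functorial homomorphism. With $z=d(u)$ as above, represent $ux_0\in X(F)$ by $(v,h^{-1})\in(\GL_n\times H)(\bar F)$. The pair $(u,1)$ represents the same point over $\bar A$, so $u=vg$ and $h=\del(g)$ for some $g\in G(\bar A)$. Since $l(v)=r(v)$ and $u$ is $\Gal_F$-invariant, we obtain
\begin{equation}\label{eq:Delta}
d(g)=z,\qquad\delta(z)=[c(g)],\qquad\text{where } c(g):=\big((g\,{}^sg^{-1})_s,\ \del(g)\big).
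\end{equation}
By \eqref{eq:EqualizerBar}, any other solution of $d(g)=z$ in $G(\bar A)$ differs from $g$ by a left factor in $G(\bar F)$, and so gives an equivalent $0$-cocycle. Thus \eqref{eq:Delta} holds for every solution, and $\delta$ is functorial and independent of the embedding $G\subseteq\GL_n$. If also $d(g')=z'\in Z(B)$, then $d(gg')=r(g')^{-1}z\,l(g')=zz'$, because $Z$ is central. Moreover,
\[
gg'\,{}^s(gg')^{-1}=\big(\del(g)\cdot(g'\,{}^sg'^{-1})\big)\,(g\,{}^sg^{-1}),
\]
so $c(gg')=c(g)c(g')$. Hence $\delta(zz')=\delta(z)\delta(z')$.
\end{proof}

\begin{remk}
We compare the connecting maps above with those of \cite{Linh}.
\begin{enumerate}
\item The bitorsor attached to $c(g)$ in \cite[Proposition 2.1.2]{Linh} is trivialized over $A$ by $p\mapsto g^{-1}p$. The two resulting trivializations over $B$ differ by left translation by $d(g)=z$. So \eqref{eq:Delta} is the connecting map defined there by patching. For a complex of tori, $c(g)$ is the coboundary of the $(-1)$-cochain $g$. Hence \eqref{eq:Delta} is also the first connecting map of \eqref{eq:Nine}, up to the sign convention for total complexes.

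\item The second connecting map of \cite{Linh} is defined from a quasi-isomorphism $\Tscr\to[Q\to T]$ with $Q$ quasitrivial. It is induced by the patching map $T(B)\to\Hrm^1(F,T)$ through the surjection $T(B)\to\Hbb^0(B,\Tscr)$. It agrees with ours up to sign, by the previous remark applied to $[T\to1]$ and by the functoriality of \eqref{eq:Nine} for $[1\to T]\to[Q\to T]\leftarrow\Tscr$.
\end{enumerate}
\end{remk}

\end{document}
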